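\documentclass[onecolumn,eqsecnum,pre,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tp}{\tilde{\varphi}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eb}{\bar{\varepsilon}}
\begin{document}

\title{The collapse transition of randomly branched polymers -- spanning forests and critical exponents to 3-loop order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the critical exponents of the collapse $\theta$-transition of randomly branched polymers to third order in $\varepsilon=6-d$, one order beyond the results of Janssen and Stenull. We show that, at any loop order, the coupling-constant factor of a Feynman diagram is given by numbers of spanning forests of the underlying undirected graph. This reduces all renormalization group functions of the transition to forest counts and the universal coefficients of $\phi^3$-theory. We obtain the $\varepsilon^3$-terms of the entropic, crossover and gyration exponents, of the fractal dimension of the shortest path, and of three correction-to-scaling exponents. For $d=3$, Pad\'e estimates leave the gyration exponent near $0.397$. They raise the crossover exponent from $0.43$ to about $0.49$ and the shortest-path dimension from $1.42$ to about $1.50$.
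\end{abstract}
\maketitle

\section{Introduction}

A large randomly branched polymer (RBP) is swollen in a good solvent and compact in a poor one. The field theory of the swollen phase and of the collapse between the two goes back to Lubensky and Isaacson~\cite{LI} and to Harris and Lubensky~\cite{HL}. Since then, the two problems have advanced at very different rates. The swollen phase is related by dimensional reduction to the Yang--Lee edge singularity~\cite{PS,BI}, whose renormalization group (RG) functions are now known to six loops~\cite{Schnetz}. For the collapse $\theta$-transition, no such reduction is available.

The best results for this transition are those of Janssen and Stenull (JS)~\cite{JS10,JS11}. They corrected the earlier 1-loop calculation, discovered the Becchi--Rouet--Stora (BRS) symmetry of the collapse fixed point, and obtained the exponents to order $\varepsilon^2$, where $\varepsilon=6-d$. They also calculated the fractal dimension $d_{\min}$ of the shortest path to this order~\cite{JS12}. A 3-loop calculation was announced in Ref.~\cite{JS11} but, to our knowledge, has not appeared. The 3-loop results for perturbations of the symmetric Potts model~\cite{SVZ} apply to the percolation point and do not reach the collapse fixed point. The next order matters in practice: the 1-loop term of the crossover exponent nearly vanishes, so that present estimates of this exponent rest essentially on a single coefficient.

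In this paper we supply the next order. Our starting point is the observation of JS~\cite{JS12} that the diagrams of the theory decompose into directed trees. We show that the sum over all ways of directing a graph can be done in closed form. The result is a count of undirected spanning forests with one free parameter. The momentum integrals can then be taken from the general multi-component $\phi^3$-theory, which was renormalized to three loops in Refs.~\cite{AKM,FGKT,GJP}. The same procedure yields $d_{\min}$ without a separate dynamical calculation.

Section~\ref{sec:model} specifies the model and derives the forest rule. Section~\ref{sec:RG} expresses the RG functions to all orders in terms of forests, evaluates them to 3-loop order, and locates the fixed point. Section~\ref{sec:obs} contains the exponents and numerical estimates, and Sec.~\ref{sec:concl} some closing remarks. Two appendixes give the forest counts and several checks.

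\section{Modelling the collapse transition}
\label{sec:model}

\subsection{Hamiltonian and scaling relations}

We take the model and its scaling theory from Ref.~\cite{JS11}. The collapse fixed point lies in an RG-invariant plane on which the coupling that generates cycles in the polymer vanishes. On this plane the Hamiltonian is
\begin{align}
\mathcal H=\int d^dr\,\Big\{&\tp(\tau-\nabla^2)\varphi+\frac{\rho}{2}\tp^2+h\tp
+\frac{g_0}{6}\tp^3+g_1\tp^2\varphi-\frac{g_2}{2}\tp\varphi^2\nonumber\\
&+\frac12\sum_{n=1}^{D}\psi_n\bigl(\tau-\nabla^2+g_1\tp-g_2\varphi\bigr)\psi_n\Big\}\,,
\label{H}
\end{align}
with $D\to-2$ ghost fields $\psi_n$. BRS symmetry preserves the relations between the ghost couplings and the other couplings under renormalization. It therefore suffices to consider external legs $\varphi$ and $\tp$.

We use dimensional regularization and minimal subtraction at a momentum scale $\mu$. From now on, the $g_i$ denote dimensionless renormalized couplings that include a factor $(4\pi)^{-3/2}$. A dot denotes $\mu\partial_\mu$ at fixed bare parameters. The scaling-invariant couplings of JS are $v=g_1g_2$ and $w=g_0g_2^3$.

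Three RG functions determine the static exponents. The first is $\gamma=\dot Z/Z$, with $Z$ the field renormalization. The second is $\zeta=2\dot g_2/g_2$. The third, $\kappa_1$, is the anomalous dimension of the distance from the transition,
\begin{equation}
m=-\Bigl(\tau+\frac{g_2\rho}{2g_1}\Bigr)\,,\qquad \dot m=\kappa_1m\,.
\label{m}
\end{equation}
For a polymer of $N$ monomers, the number of configurations has the power-law factor $N^{-\theta}$, the radius of gyration grows as $N^{\nu_A}$, and the crossover variable is $mN^{\phi}$. With an asterisk for fixed-point values, the exponents are~\cite{JS11}
\begin{equation}
\nu_A=\frac{2}{d+2-\gamma_*-\zeta_*}\,,\qquad
\theta=2+\frac{d-2+\gamma_*-\zeta_*}{d+2-\gamma_*-\zeta_*}\,,\qquad
\phi=\nu_A(2-\kappa_{1*})\,.
\label{scaling}
\end{equation}

The dimension $d_{\min}$ equals the dynamical exponent of the growth process behind Eq.~(\ref{H}). In a self-energy diagram of that process, the frequency $\omega$ flows only along the unique causal path between the two external legs, and the rest of the diagram is static (Ref.~\cite{JS12}, Sec.~II\,C). On this path, $\tau$ is shifted by $i\omega/\lambda$, where $\lambda$ is the kinetic coefficient. The path couples to the static fields through $g_1\tp-g_2\varphi$, just as a ghost line does. Thus $i\omega/\lambda$ renormalizes as an additional mass carried only by an open ghost line. If $\kappa_\omega$ is the anomalous dimension of this mass, then
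\begin{equation}
d_{\min}=2-\kappa_{\omega*}\,.
\label{dmin}
\end{equation}

\subsection{Diagrams with ghosts as spanning forests}
\label{sec:forest}

We introduce the parameters
\begin{equation}
A=-g_2\,,\qquad k=-\frac{2g_1}{g_2}\,,\qquad x=-A^2k=2v\,,\qquad y=-\frac{w+3v^2}{4v^2}\,,
\label{xy}
\end{equation}
which is legitimate because $v\neq0$ at the collapse fixed point. The third derivatives of the potential in Eq.~(\ref{H}) become
\begin{equation}
g_{\varphi\varphi\tp}=A\,,\qquad
g_{\varphi\tp\tp}=2A\,\frac k2\,,\qquad
g_{\tp\tp\tp}=3A\Bigl(\frac k2\Bigr)^2+Ak^2y\,,\qquad
g_{\psi\psi\varphi}=A\,,\qquad g_{\psi\psi\tp}=A\,\frac k2\,.
\label{tensor}
\end{equation}
The \emph{weight} $W$ of an undirected graph is the contraction of these tensors along its lines. Each line joins either a $\varphi$-leg to a $\tp$-leg or two equal ghost legs. Masses are treated as insertions.

Let $G$ be a one-particle irreducible vertex graph with $L$ loops, whose external legs are attached to the vertices $1,2,3$. Consider the pairs $(U,T)$ with the following properties:
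\begin{itemize}
\item $U$ is a set of pairwise non-adjacent vertices of $G$, possibly empty;
\item $T$ is a spanning forest of $G-U$ in which every tree contains an external vertex.
\end{itemize}
Such a pair defines a partition $\pi$ of $\{1,2,3\}$. Vertices in the same tree belong to the same block, and an external vertex in $U$ forms a block by itself. Let $F_\pi$ be the sum of $y^{|U|}$ over all pairs with partition $\pi$, and put
\begin{equation}
a=F_{123}\,,\qquad b_1=F_{1|23}\ \text{(and cyclically)}\,,\qquad B=b_1+b_2+b_3\,,\qquad c=F_{1|2|3}\,.
\end{equation}
For a self-energy graph, we define $S_0=F_{12}$ and $S_1=F_{1|2}$ in the same way.

The \emph{forest rule} states that the weights, averaged over permutations of the external legs, are
\begin{subequations}
\label{rule}
\begin{gather}
W_{\varphi\varphi\tp}=A(-x)^La\,,\qquad
W_{\varphi\tp\tp}=Ak(-x)^L\bigl(a+\tfrac23B\bigr)\,,\qquad
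W_{\tp\tp\tp}=Ak^2(-x)^L\bigl(\tfrac34a+B+c\bigr)\,,\label{rule3}\\
W_{\varphi\tp}=(-x)^LS_0\,,\qquad W_{\tp\tp}=k(-x)^L(S_0+S_1)\,,\label{rule2}
\end{gather}
\end{subequations}
and that $W_{\varphi\varphi\varphi}=W_{\varphi\varphi}=0$. We derive it in three steps.

First, we expand the vertices. Let $U$ be the set of vertices at which we take the term $Ak^2y$ of Eq.~(\ref{tensor}). These vertices have only $\tp$-legs, so no two of them are adjacent. At every other non-ghost vertex, we read Eq.~(\ref{tensor}) as a sum over the choice of one $\tp$-leg as the \emph{parent leg}. The vertex then has a factor $A$, and each of its remaining $\tp$-legs, which we call \emph{contact legs}, has a factor $k/2$.

Second, we follow the parent legs from vertex to vertex. We never arrive in $U$, because the far end of a parent line is a $\varphi$-leg. Hence we arrive at an external leg, at a cycle of parent lines, or at a ghost loop. A vertex on a cycle of parent lines has the factor $A$ if its third leg is $\varphi$, and $Ak/2$ if its third leg is $\tp$. A vertex on a ghost loop has exactly the same factors. With the rest of the configuration fixed, a given cycle of $G$ can thus be a parent cycle in either of two directions or a ghost loop, and these possibilities add up to a factor $2+D=0$. This is the cancellation familiar from the matrix-tree theorem~\cite{Chaiken}. In the surviving configurations, the parent lines form a spanning forest $T$ of $G-U$, with each tree rooted at an external $\tp$-leg.

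Third, we sum at fixed $U$ and $T$. Once the roots are chosen, the fields on the lines of $T$ and on the lines touching $U$ are determined. Every other line has a contact leg at one of its two ends and contributes $2\cdot k/2=k$. Since $G$ has $2L+1$ vertices and $3L$ lines, the number of these lines is
\begin{equation}
n=L-2|U|+|\pi|-1\,,
\label{n}
\end{equation}
where $|\pi|$ is the number of blocks. The pair $(U,T)$ therefore contributes
\begin{equation}
A^{2L+1}(k^2y)^{|U|}k^{n}=A(-x)^Lk^{|\pi|-1}y^{|U|}
\end{equation}
times a factor from the external legs. In each block we must select one external $\tp$-leg as the root, and the other external $\tp$-legs are contact legs. For three $\tp$-legs and $|\pi|=1,2,3$, the factor is $3k^2/4$, $k$ and $1$, respectively. For two $\tp$-legs it is $k$ if $|\pi|=1$, it is $1$ if $|\pi|=2$ and the two legs lie in different blocks, and it is zero otherwise. For one $\tp$-leg only $|\pi|=1$ contributes. This proves Eq.~(\ref{rule3}). A self-energy graph has $2L$ vertices and $3L-1$ lines, so Eq.~(\ref{n}) holds again and Eq.~(\ref{rule2}) follows.

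\subsection{Insertions}

A self-energy graph with one mass insertion is a vertex graph in which an external vertex $i$ is replaced by the insertion. Two insertions require quantities not yet defined.

A $\rho$-insertion has only $\tp$-legs. It therefore acts as a vertex of $U$, with $\rho$ in place of $Ak^2y$. Let $yr_0^{(i)}$ and $yr_1^{(i)}$ be the parts of $b_i$ and of $c$, respectively, that come from pairs with $i\in U$. The derivation above gives the weights
\begin{equation}
W_{\varphi\tp}=\frac{\rho}{k}(-x)^Lr_0^{(i)}\,,\qquad
W_{\tp\tp}=\rho(-x)^L\bigl(r_0^{(i)}+r_1^{(i)}\bigr)\,.
\label{rhoins}
\end{equation}

For a frequency insertion, we apply the same steps to a graph with an open ghost line. All chains of parent lines now end on this line. The line and the trees attached to it form a spanning tree of $G-U$, and the line is the path in this tree between the two external legs. The weight is therefore $(i\omega/\lambda)(-x)^Lp_i$. Here $p_i$ is the part of $a$ from trees in which vertex $i$ lies on the path between the other two external vertices.

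The RG functions will involve the sums
\begin{equation}
R=\sum_{i=1}^3r_1^{(i)}\,,\qquad P=\sum_{i=1}^3p_i\,.
\end{equation}

\section{The renormalization group}
\label{sec:RG}

\subsection{RG functions to all orders}

In minimal subtraction, the counter-term of a graph is its weight times a Laurent series that does not depend on the field content. For any cubic coupling tensor, the matrix $\Gamma$ of anomalous field dimensions and the flow of the couplings consequently have the form
\begin{equation}
\Gamma_{ij}=\sum_{H}C_HW^H_{ij}\,,\qquad
\dot g_{ijl}=-\frac{\varepsilon}{2}g_{ijl}+\sum_GC_GW^G_{ijl}
+\Gamma_i{}^{n}g_{njl}+\Gamma_j{}^{n}g_{inl}+\Gamma_l{}^{n}g_{ijn}\,.
\label{general}
\end{equation}
The sums run over irreducible self-energy graphs $H$ and vertex graphs $G$ with unlabelled legs, and the coefficients $C$ are universal numbers. Indices are raised with the kinetic term, which here exchanges $\varphi$ and $\tp$. The flow of a mass tensor follows by regarding it as a coupling to a non-propagating field.

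We write $\av f=\sum C\,(-x)^Lf$ for the sum of a forest polynomial $f$ over the graphs for which it is defined. With $\Gamma_0=\av{S_0}$ and $\Gamma_1=\av{S_0+S_1}$, the forest rule gives $\Gamma_{\varphi\tp}=\Gamma_0$ and $\Gamma_{\tp\tp}=k\Gamma_1$. The latter is the mixing of $\tp$ into $\varphi$ whose necessity was stressed in Ref.~\cite{JS11}. The three components of Eq.~(\ref{general}) read
\begin{subequations}
\begin{align}
\dot A&=A\bigl[-\tfrac{\varepsilon}{2}+3\Gamma_0+\av a\bigr]\,,\\
\dot Ak+A\dot k&=Ak\bigl[-\tfrac{\varepsilon}{2}+3\Gamma_0+\av a+\tfrac23\av B+2\Gamma_1\bigr]\,,\\
\dot g_0&=\bigl[-\tfrac{\varepsilon}{2}+3\Gamma_0\bigr]g_0+Ak^2\bigl[\tfrac34\av a+\av B+\av c+3\Gamma_1\bigr]\,.
\end{align}
\end{subequations}
We define $\sigma=\dot k/k$ and use $x=-A^2k$ and $g_0=Ak^2(y+3/4)$. This yields
\begin{subequations}
\label{allorders}
\begin{gather}
\gamma=2\av{S_0}\,,\qquad
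\zeta=-\varepsilon+2\av a+3\gamma\,,\qquad
\sigma=\tfrac23\av B+2\av{S_0+S_1}\,,\\
\beta_x=\dot x=x(\zeta+\sigma)\,,\qquad
\beta_y=\dot y=\av c-y\av a-2y\sigma\,.
\end{gather}
\end{subequations}

Next we turn to the masses. By Eq.~(\ref{m}), $\rho=k(\tau+m)$. For $m=0$ the mass tensor equals $(\tau/A)g_{\varphi ij}$, so that Eq.~(\ref{rule3}) applies to it. The remainder is a $\rho$-insertion of strength $km$, to which Eq.~(\ref{rhoins}) applies. With a bar for the average over $i$, we find
\begin{equation}
\dot\tau=\bigl(\av a+\gamma\bigr)\tau+\av{\bar r_0}m\,,\qquad
\dot\rho=k\tau\bigl(\av a+\sigma\bigr)+km\av{\bar r_0+\bar r_1}+\gamma\rho\,.
\end{equation}
In $\dot m=\dot\rho/k-\sigma(\tau+m)-\dot\tau$, both $\tau$ and $\bar r_0$ drop out. The frequency insertion receives the contribution $\av{\bar p}$ from the vertex graphs and $\Gamma_0$ from each ghost leg. Hence
\begin{equation}
\kappa_1=\tfrac13\av R+\gamma-\sigma\,,\qquad
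\kappa_\omega=\tfrac13\av P+\gamma\,.
\label{kappas}
\end{equation}
Equations~(\ref{allorders}) and (\ref{kappas}) hold to every order in the loop expansion.

\subsection{RG functions to 3-loop order}

We take the universal coefficients and the graph labels from Gracey, Jack and Poole~\cite{GJP}, Eqs.~(2.2), (2.6), (3.10) and (3.11). There, a vertex structure that is not fully symmetric stands for a sum of three terms. Our $C_G$ is therefore three times their coefficient, except for the fully symmetric graphs 1a, 2d, 3r and 3t, where the two agree. Their mirror-image graphs 3G and 3G$'$ have equal weights here, and we combine them.

Tables~\ref{tab:vertex} and \ref{tab:self} list these coefficients, with $\zeta_3=1.2020569\ldots$ the Riemann zeta function at $3$. They also list the forest polynomials, which are derived in Appendix~\ref{app:count}.

\begin{table}[t]
\begin{tabular}{|l|l|c|l|l|l|l|l|}\hline
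$G$ & construction & $1728\,C_G$ & $a$ & $B$ & $c$ & $R$ & $P$\\\hline
1a & $K(E)$ & $-1728$ & 3 & 3, 3 & 1, 3 & 3 & 3\\\hline
2b & $K$(1a) & $-1296$ & 11, 2 & 17, 16 & 8, 17, 4 & 13, 6 & 9, 2\\
2c & $K(E;\Lambda_{\rm 1A})$ & $504$ & 9, 2 & 12, 10 & 5, 11, 2 & 9, 2 & 9, 2\\
2d & direct & $-864$ & 12, 2 & 18, 18 & 9, 18, 4 & 12, 6 & 6\\\hline
3e & $K$(2b) & $-1944$ & 41, 14 & 84, 85, 8 & 45, 91, 32 & 59, 38 & 31, 12\\
3f & $K$(2b$'$) & $1296$ & 46, 18 & 79, 81, 8 & 40, 82, 28 & 54, 32 & 39, 17\\
3g & direct & $1620$ & 39, 12 & 82, 83, 7 & 55, 103, 36 & 57, 40 & 23, 8\\
3h & $K(\text{1a};\Lambda_{\rm 1A})$ & $-282$ & 31, 10 & 61, 59, 6 & 40, 71, 22 & 35, 18 & 21, 6\\
3i & $K$(1a$^\circ$) & $-564$ & 31, 10 & 58, 54, 4 & 31, 59, 18 & 38, 20 & 27, 10\\
3j & $K(E;\Lambda_{\rm 2B})$ & $414$ & 40, 18 & 56, 54, 6 & 24, 54, 18 & 40, 18 & 40, 18\\
3k & $K$(2c$'$) & $960$ & 34, 12 & 61, 59, 6 & 31, 62, 20 & 41, 22 & 27, 10\\
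3l & $K$(2c) & $264$ & 37, 14 & 58, 57, 6 & 28, 57, 18 & 41, 22 & 33, 14\\
3m & $K(E;\Lambda_{\rm 2C})$ & $-304$ & 33, 14 & 45, 43, 6 & 19, 43, 14 & 33, 14 & 33, 14\\
3n & $K(E;\Lambda_{\rm 1A1A})$ & $33$ & 24, 8 & 36, 28 & 16, 32, 8 & 24, 8 & 24, 8\\
3o & $K(E^{\circ\circ})$ & $33$ & 24, 8 & 45, 40, 4 & 25, 44, 12 & 24, 8 & 24, 8\\
3p & direct & $396$ & 36, 12 & 63, 63, 6 & 36, 66, 20 & 36, 20 & 18, 4\\
3q & direct & $-324$ & 44, 14 & 88, 92, 8 & 55, 104, 36 & 58, 42 & 18, 4\\
3r & direct & $-1656+1728\zeta_3$ & 49, 18 & 84, 90, 9 & 48, 91, 30 & 48, 30 & 24, 6\\
3s & $K$(2d) & $-3132+2592\zeta_3$ & 48, 18 & 87, 90, 8 & 45, 92, 32 & 60, 38 & 38, 16\\
3t & direct & $-1728$ & 50, 18 & 90, 96, 9 & 54, 104, 36 & 60, 42 & 30, 12\\
3u & direct & $1728-5184\zeta_3$ & 51, 18 & 92, 99, 9 & 55, 105, 36 & 59, 42 & 25, 8\\\hline
\end{tabular}
\caption{\label{tab:vertex}Vertex graphs. The digit in a label is the number of loops. An entry $n_0,n_1,n_2$ stands for $n_0+n_1y+n_2y^2$. The constructions are explained in Appendix~\ref{app:count}.}
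\end{table}

\begin{table}[t]
\begin{tabular}{|l|l|c|l|l|}\hline
$H$ & construction & $62208\,C_H$ & $S_0$ & $S_0+S_1$\\\hline
1A & $\Sigma(E)$ & $5184$ & 2 & 3, 2\\\hline
2B & $\Sigma$(1a) & $3456$ & 8, 2 & 16, 12\\
2C & $\Pi(\Lambda_{-},\Lambda_{\rm 1A})$ & $-1584$ & 7, 2 & 12, 8\\\hline
3D & $\Sigma$(2b$'$) & $504$ & 35, 16 & 75, 66, 6\\
3E & $\Sigma$(2b) & $2556$ & 30, 12 & 75, 66, 6\\
3F & $\Sigma$(2c) & $-618$ & 28, 12 & 56, 46, 4\\
3G & $\Sigma$(2c$'$) & $-1152$ & 25, 10 & 56, 46, 4\\
3H & $\Pi(\Lambda_{-},\Lambda_{\rm 2B})$ & $-1452$ & 32, 16 & 56, 46, 4\\
3I & $\Sigma$(2d) & $4536-2592\zeta_3$ & 36, 16 & 81, 72, 6\\
3J & $\Pi(\Lambda_{\rm 1A},\Lambda_{\rm 1A})$ & $23$ & 20, 8 & 45, 36, 4\\
3K & $\Pi(\Lambda_{-},\Lambda_{\rm 2C})$ & $824$ & 26, 12 & 45, 36, 4\\
3L & $\Pi(\Lambda_{-},\Lambda_{\rm 1A1A})$ & $-26$ & 20, 8 & 36, 24\\\hline
\end{tabular}
\caption{\label{tab:self}Self-energy graphs, in the notation of Table~\ref{tab:vertex}.}
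\end{table}

Summing the 3-loop rows, we obtain
\begin{subequations}
\begin{align}
\textstyle\sum C\,a&=-\frac{162366+59936y}{1728}-(32+9y)\zeta_3\,,\\
\textstyle\sum C\,B&=-\frac{303633+320278y+29832y^2}{1728}-\Bigl(\frac{123}{2}+72y+6y^2\Bigr)\zeta_3\,,\\
\textstyle\sum C\,c&=-\frac{154903+315382y+109796y^2}{1728}-\Bigl(\frac{99}{2}+86y+30y^2\Bigr)\zeta_3\,,\\
\textstyle\sum C\,R&=-\frac{199050+127688y}{1728}-39(1+y)\zeta_3\,,\\
\textstyle\sum C\,P&=-\frac{116970+45320y}{1728}+6(1+y)\zeta_3\,,\\
\textstyle\sum C\,S_0&=\frac{186412+79008y}{62208}-\Bigl(\frac32+\frac23y\Bigr)\zeta_3\,,\\
\textstyle\sum C\,(S_0+S_1)&=\frac{453663+410208y+36076y^2}{62208}-\Bigl(\frac{27}{8}+3y+\frac14y^2\Bigr)\zeta_3\,.
\end{align}
\end{subequations}
Equations~(\ref{allorders}) and (\ref{kappas}) then give, up to terms of order $x^4$,
\begin{subequations}
\label{three}
\begin{align}
\gamma={}&-\frac x3+\frac{115+26y}{216}x^2
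-\Bigl[\frac{46603+19752y}{7776}-\Bigl(3+\frac43y\Bigr)\zeta_3\Bigr]x^3\,,\\
\zeta={}&-\varepsilon+5x-\frac{1559+250y}{72}x^2
+\Bigl[\frac{440495+160056y}{2592}+(73+22y)\zeta_3\Bigr]x^3\,,\\
\sigma={}&\Bigl(\frac32+\frac53y\Bigr)x-\frac{594+601y}{54}x^2\nonumber\\
&+\Bigl[\frac{3189933+3433128y+321908y^2}{31104}+\Bigl(\frac{191}{4}+54y+\frac92y^2\Bigr)\zeta_3\Bigr]x^3\,,\\
\beta_y={}&\Bigl(1-3y-\frac{10}{3}y^2\Bigr)x-\frac{1953-3258y-4268y^2}{216}x^2\nonumber\\
&+\Bigl[\frac{1394127-1812789y-2984388y^2-321908y^3}{15552}
+\Bigl(\frac{99}{2}-\frac{83}{2}y-87y^2-9y^3\Bigr)\zeta_3\Bigr]x^3\,,\\
\kappa_1={}&-\Bigl(\frac56+\frac53y\Bigr)x+\frac{773+966y}{108}x^2\nonumber\\
&-\Bigl[\frac{2182045+2746008y+321908y^2}{31104}+\Bigl(\frac{127}{4}+\frac{119}{3}y+\frac92y^2\Bigr)\zeta_3\Bigr]x^3\,,\\
\kappa_\omega={}&\frac23x-\frac{199+20y}{108}x^2
+\Bigl[\frac{32213+12057y}{1944}+\Bigl(1-\frac23y\Bigr)\zeta_3\Bigr]x^3\,.
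\end{align}
\end{subequations}

\subsection{The collapse fixed point}

Since $\beta_y=h_1(y)x+h_2(y)x^2+h_3(y)x^3$ does not contain $\varepsilon$, we first solve $\beta_y=0$ in the form $y=y_0+y_1x+y_2x^2+O(x^3)$. The zeros of $h_1$ are $(-9\pm\sqrt{201})/20$. The stable one, which is the collapse fixed point of JS, has the lower sign. With all functions evaluated at $y_0$, we have $h_1'=\sqrt{201}/3$, $h_2=0.01506644$, $h_2'=-30.713585$ and $h_3=-7.074101$. Thus
\begin{equation}
y_0=-1.1588723\,,\qquad
y_1=-\frac{h_2}{h_1'}=-0.0031881\,,\qquad
y_2=-\frac{h_3+h_2'y_1+\frac12h_1''y_1^2}{h_1'}=1.476193\,.
\end{equation}
On this curve, the condition $\zeta+\sigma=0$ becomes
\begin{equation}
\varepsilon=4.568546\,x-15.736409\,x^2+135.97784\,x^3+O(x^4)\,.
\end{equation}
Its inversion is
\begin{equation}
x_*=0.2188880\,\varepsilon+0.1650333\,\varepsilon^2-0.0632870\,\varepsilon^3+O(\varepsilon^4)\,.
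\end{equation}
Substituting into Eqs.~(\ref{three}), we find to third order
\begin{subequations}
\label{anom}
\begin{align}
\gamma_*&=-0.0729627\,\varepsilon-0.0361858\,\varepsilon^2+0.0358377\,\varepsilon^3\,,\\
\zeta_*&=\phantom{-}0.0944401\,\varepsilon-0.0194694\,\varepsilon^2+0.0406828\,\varepsilon^3\,,\\
\kappa_{1*}&=\phantom{-}0.2403654\,\varepsilon+0.0277765\,\varepsilon^2-0.0324470\,\varepsilon^3\,,\\
\kappa_{\omega*}&=\phantom{-}0.1459253\,\varepsilon+0.0320222\,\varepsilon^2-0.0390550\,\varepsilon^3\,.
\end{align}
\end{subequations}

\section{Observables at the collapse transition}
\label{sec:obs}

\subsection{Scaling behavior}

We abbreviate $\eb=\varepsilon/6$. Equations~(\ref{scaling}) and (\ref{anom}) give our main result,
\begin{subequations}
\label{main}
\begin{align}
\theta&=\frac52-0.4925\,\eb-0.5778\,\eb^2+0.5829\,\eb^3+O(\varepsilon^4)\,,\\
\phi&=\frac12+0.0225\,\eb-0.3580\,\eb^2+2.5053\,\eb^3+O(\varepsilon^4)\,,\\
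\nu_A&=\frac14+0.1915\,\eb+0.0841\,\eb^2+0.5330\,\eb^3+O(\varepsilon^4)\,.
\end{align}
\end{subequations}
The first- and second-order terms coincide with those of Ref.~\cite{JS11}. The third-order terms are new.

Cycles in the polymer produce corrections to scaling of relative size $N^{-x_u}$, where $x_u=\nu_A\zeta_*$~\cite{JS11}. We obtain
\begin{equation}
x_u=0.1417\,\eb-0.0667\,\eb^2+2.1103\,\eb^3+O(\varepsilon^4)\,.
\end{equation}
Two further corrections, $N^{-\nu_A\omega_i}$, come from the eigenvalues of $M=\partial(\beta_x,\beta_y)/\partial(x,y)$. At the fixed point,
\begin{subequations}
\begin{align}
M_{11}&=\varepsilon-0.753708\,\varepsilon^2+1.663469\,\varepsilon^3+O(\varepsilon^4)\,,\\
M_{22}&=1.034424\,\varepsilon-0.690613\,\varepsilon^2+1.508084\,\varepsilon^3+O(\varepsilon^4)\,,\\
M_{12}M_{21}&=0.00026335\,\varepsilon^3-0.053665\,\varepsilon^4+O(\varepsilon^5)\,.
\end{align}
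\end{subequations}
The Wegner exponents are therefore, to third order,
\begin{equation}
\omega_1=\varepsilon-0.7614\,\varepsilon^2+3.238\,\varepsilon^3\,,\qquad
\omega_2=1.0344\,\varepsilon-0.6830\,\varepsilon^2-0.067\,\varepsilon^3\,.
\end{equation}
They are almost degenerate at leading order, so these separate series are useful only for very small $\varepsilon$. Indeed, the truncated discriminant
\begin{equation}
(\omega_1-\omega_2)^2=0.001185\,\varepsilon^2+0.005397\,\varepsilon^3-0.2214\,\varepsilon^4
\end{equation}
changes sign already at $\varepsilon\approx0.09$. This suggests that the two exponents become a complex-conjugate pair slightly below six dimensions, in which case the corresponding corrections oscillate in $\ln N$. A truncated series cannot establish this.

\subsection{Fractal dimensions}

From Eqs.~(\ref{dmin}) and (\ref{anom}), the dimension of the shortest path is
\begin{equation}
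d_{\min}=2-0.8756\,\eb-1.1528\,\eb^2+8.4359\,\eb^3+O(\varepsilon^4)\,.
\label{dminres}
\end{equation}
Through second order, this reproduces the dynamical calculation of JS~\cite{JS11,JS12}. Because the polymer is asymptotically a tree, Eq.~(\ref{dminres}) also gives the backbone and resistor dimensions~\cite{JS12}. The mass dimension is
\begin{equation}
d_f=1/\nu_A=4-3.0644\,\eb+1.0018\,\eb^2-8.2642\,\eb^3+O(\varepsilon^4)\,,
\end{equation}
and the random-walk dimension $d_w=d_f+d_{\min}$ follows to the same order.

\subsection{Numerical estimates}

The series are presumably divergent and must be resummed. We use the $[2/1]$ Pad\'e approximant, which replaces $c_2\varepsilon^2+c_3\varepsilon^3$ by $c_2\varepsilon^2/(1-c_3\varepsilon/c_2)$. In method~I we apply it to the four series (\ref{anom}) and then use Eqs.~(\ref{scaling}) and (\ref{dmin}). In method~II we apply it directly to $\theta$, $\phi$ and $d_f$. None of these approximants has a pole at positive $\varepsilon$. The results are shown in Table~\ref{tab:pade}. The difference between the two methods indicates the sensitivity to the resummation, but it is not an error bound.

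\begin{table}[t]
\begin{tabular}{|c|ccc|ccc|ccc|cc|}\hline
&\multicolumn{3}{c|}{$\theta$}&\multicolumn{3}{c|}{$\phi$}&\multicolumn{3}{c|}{$\nu_A$}&\multicolumn{2}{c|}{$d_{\min}$}\\
$d$ & JS & I & II & JS & I & II & JS & I & II & JS & I\\\hline
5 & 2.4025 & 2.403 & 2.404 & 0.494 & 0.499 & 0.499 & 0.2849 & 0.2856 & 0.2856 & 1.828 & 1.840\\
4 & 2.277 & 2.271 & 2.288 & 0.469 & 0.494 & 0.496 & 0.329 & 0.332 & 0.332 & 1.624 & 1.671\\
3 & 2.13 & 2.09 & 2.16 & 0.427 & 0.485 & 0.491 & 0.396 & 0.397 & 0.397 & 1.415 & 1.500\\
2 & 1.96 & 1.81 & 2.02 & 0.37 & 0.47 & 0.49 & 0.52 & 0.49 & 0.49 & 1.21 & 1.33\\\hline
\end{tabular}
\caption{\label{tab:pade}Pad\'e estimates at 3-loop order (methods I and II), and the 2-loop estimates of Ref.~\cite{JS11} (JS).}
\end{table}

The most pronounced change concerns $\phi$. The marked decrease with $\varepsilon$ found at two loops is almost entirely removed by the 3-loop term. The shift in $d=3$ is about ten times the uncertainty quoted with the 2-loop estimate $0.427(5)$.

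In $d=3$, our $\nu_A\approx0.397$ agrees with the Monte Carlo value $0.400(5)$ for collapsing trees~\cite{MJ}. Adroher-Ben\'{\i}tez and Rosa~\cite{AR}, who tuned their model to this gyration exponent, measured $0.585(18)$ for the exponent $\nu_Ad_{\min}$ of the mean path length. We get $0.595$, compared with $0.560$ at two loops. Their value $1/d_{\min}=0.686(16)$ lies between the 2-loop and the 3-loop estimates.

In $d=2$ the expansion remains unreliable. The two estimates of $\theta$ bracket the simulation value $1.845$~\cite{HG} but are far apart. The estimate of $\nu_A$ falls below the measured $0.5362$, and even slightly below the bound $1/d$.

\section{Concluding remarks and outlook}
\label{sec:concl}

We have expressed the RG functions of the $\theta$-transition of RBPs, to all orders, through spanning forests of undirected cubic graphs. With this representation we extended $\theta$, $\phi$, $\nu_A$, $d_{\min}$ and the correction exponents from second to third order in $\varepsilon$. The calculation is perturbative and is confined to the BRS-invariant plane. It has no bearing on the order of the $\theta'$-transition.

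Counter-terms of individual $\phi^3$-graphs are available to five loops~\cite{KP}. Together with Eqs.~(\ref{allorders}) and (\ref{kappas}), they reduce the next two orders to a finite, though large, enumeration of forests. Those orders would allow a controlled resummation and would test whether the Wegner exponents are complex.

\appendix

\section{Counting the forests}
\label{app:count}

\subsection{Graphs built from smaller ones}

When graphs are joined by lines, their forests are counted by deciding for each joining line whether it belongs to the forest, and for each new vertex whether it belongs to $U$. In this bookkeeping, a former external vertex in $U$ behaves like a one-vertex tree that must be attached through its joining line.

\emph{Lines.} For a line with self-energy insertions, let $\Lambda=(\Lambda_0,\Lambda_1)$ count the configurations that do and do not connect its ends. A plain line has $\Lambda_-=(1,1)$. With one insertion, the connection can be broken inside it or on either side of it, so that $\Lambda=(S_0,S_1+2S_0)$. Two equal insertions give $(S_0^2,\,2S_0S_1+3S_0^2)$. If one end vertex lies in $U$, the line hangs from its other end and contributes $\Lambda_0$. We need
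\begin{equation}
\Lambda_{\rm 1A}=(2,\,5+2y)\,,\quad
\Lambda_{\rm 2B}=(8+2y,\,24+14y)\,,\quad
\Lambda_{\rm 2C}=(7+2y,\,19+10y)\,,\quad
\Lambda_{\rm 1A1A}=(4,\,16+8y)\,.
\end{equation}

\emph{Adding a rung.} The graph $K(X;\Lambda)$ arises from a vertex graph $X$ by placing new external vertices on its legs 2 and 3 and joining them by $\Lambda$. We omit the second argument for a plain line. From the data of $X$ we form
\begin{equation}
s=2a+b_2+b_3\,,\qquad t=a+2b_1+b_2+b_3+c\,,\qquad e=s+2b_1\,.
\end{equation}
These count the admissible states of $X$ together with its two joining lines. For $s$, vertex 1 is connected to exactly one of the new vertices. For $t$, it is connected to neither, and they are not connected to each other. For $e$, one new vertex lies in $U$ and the other is not connected to vertex 1. Combining these cases with the two states of $\Lambda$, we find for $K(X;\Lambda)$
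\begin{subequations}
\label{K}
\begin{align}
\hat a&=\Lambda_1a+\Lambda_0s\,,&
\hat c&=\Lambda_1t+y\Lambda_0e\,,\\
\hat b_1&=\Lambda_1b_1+\Lambda_0t\,,&
\hat b_2&=\Lambda_1(a+b_2)+y\Lambda_0a\,,\\
\hat r_0^{(1)}&=\Lambda_1r_0+\Lambda_0(r_1+2r_0)\,,&
\hat r_1^{(1)}&=\Lambda_1(r_1+2r_0)+2y\Lambda_0r_0\,,\\
\hat r_0^{(2)}&=\Lambda_0a\,,&
\hat r_1^{(2)}&=\Lambda_0(a+b_1+b_3)\,,\\
\hat p_1&=\Lambda_1p_1\,,&
\hat p_2&=\Lambda_0(a+b_3)\,,
\end{align}
\end{subequations}
and the same with $2\leftrightarrow3$. On the right, $r_0$ and $r_1$ refer to leg 1 of $X$. The recursion starts from the bare vertex $E$, for which $a=1$, $b_i=0$, $c=y$, $(r_0,r_1)=(0,1)$ and $p_1=1$.

\emph{A bubble on a leg.} Let $X^\circ$ be $X$ with the bubble 1A inserted on leg 2. The bubble and the additional line are connecting with weight $2$ and non-connecting with weight $3+2y$. Hence $a$, $b_1$, $b_3$, $r_0$ and $p_1$ are doubled, while
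\begin{equation}
b_2\to2b_2+(3+2y)a\,,\qquad c\to2c+(3+2y)(b_1+b_3)\,,\qquad r_1\to2r_1+(3+2y)r_0\,.
\end{equation}
In $E^{\circ\circ}$, legs 2 and 3 both carry a bubble.

\emph{Self-energies.} Joining legs 2 and 3 of $X$ at a new external vertex gives $\Sigma(X)$. Two lines in parallel give $\Pi(\Lambda,\Lambda')$. Their polynomials are
\begin{equation}
\Sigma:\ \ S_0=s\,,\ \ S_1=t+ya\,;\qquad\quad
\Pi:\ \ S_0=\Lambda_0\Lambda_1'+\Lambda_1\Lambda_0'\,,\ \ S_1=\Lambda_1\Lambda_1'+2y\Lambda_0\Lambda_0'\,.
\end{equation}

The leg-resolved input for the 3-loop graphs is listed below. For 1a, 2b and 2c it follows from Eqs.~(\ref{K}), and for 2d from the next subsection. The graphs 2b$'$ and 2c$'$ are 2b and 2c with legs 1 and 2 exchanged.
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
& $b_i$ & $(r_0^{(i)},r_1^{(i)})$ & $p_i$\\\hline
1a, any leg & $1+y$ & $(1,\,1)$ & $1$\\
2b, leg 1 & $9+8y$ & $(4,\,3+2y)$ & $1$\\
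2b, legs 2, 3 & $4+4y$ & $(3,\,5+2y)$ & $4+y$\\
2c, leg 1 & $2+2y$ & $(2,\,5+2y)$ & $5+2y$\\
2c, legs 2, 3 & $5+4y$ & $(2,\,2)$ & $2$\\
2d, any leg & $6+6y$ & $(4,\,4+2y)$ & $2$\\\hline
\end{tabular}
\end{center}

\subsection{The remaining graphs}

The other seven graphs are treated directly. Since $n\geq0$ in Eq.~(\ref{n}), only sets with $|U|\leq2$ contribute. For each $U$, the forest numbers are minors of the Laplacian matrix of $G-U$~\cite{Chaiken}. Deleting the rows and columns of all remaining external vertices gives the contribution to $c$. If $U$ contains no external vertex, deleting one external vertex gives the contribution to $a$, and deleting $i$ and $j$ gives that to $b_i+b_j$. If $i$ is the only external vertex in $U$, the number of spanning trees of $G-U$ contributes to $b_i$.

For each graph we give its lines, with Greek letters for internal vertices. We then give the nonzero contributions $(a,B,c)$ of the sets $U$, without the factor $y^{|U|}$. A prefactor counts the sets related by symmetry.
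\begin{itemize}
\item[2d:] Lines $i\alpha$ and $i\beta$ for $i=1,2,3$.\\
$\emptyset$: $(12,18,9)$; $2\{\alpha\}$: $(1,3,3)$; $3\{1\}$: $(0,4,4)$; $3\{1,2\}$: $(0,0,1)$; $\{\alpha,\beta\}$: $(0,0,1)$.

\item[3g:] Triangles $2\alpha\beta$ and $3\alpha'\beta'$, and lines $1\alpha$, $1\alpha'$, $\beta\beta'$.\\
$\emptyset$: $(39,82,55)$; $2\{\alpha\}$: $(3,12,13)$; $2\{\beta\}$: $(3,11,10)$; $\{1\}$: $(0,9,21)$; $2\{2\}$: $(0,14,18)$;
$2\{1,2\}$: $(0,0,3)$; $\{2,3\}$: $(0,0,5)$; $2\{1,\beta\}$: $(0,0,3)$; $2\{2,\alpha'\}$: $(0,1,4)$; $2\{2,\beta'\}$: $(0,1,2)$; $\{\alpha,\alpha'\}$: $(0,1,3)$; $2\{\alpha,\beta'\}$: $(0,1,2)$.

\item[3p:] Lines $1\beta$, $2\beta$, $3\beta$, $2\alpha$, $3\alpha$, $\alpha\delta$, $\delta'1$, and a double line $\delta\delta'$. The prefactors include the replacement of $\delta$ by $\delta'$, which gives equal contributions.\\
$\emptyset$: $(36,63,36)$; $\{\alpha\}$: $(2,6,6)$; $\{\beta\}$: $(2,9,12)$; $2\{\delta\}$: $(4,9,6)$; $\{1\}$: $(0,8,8)$; $2\{2\}$: $(0,11,14)$;
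$2\{1,2\}$, $\{2,3\}$, $\{\alpha,\beta\}$: $(0,0,2)$ each; $4\{2,\delta\}$, $2\{\beta,\delta\}$: $(0,1,2)$ each.

\item[3q:] Triangle $1\delta\delta'$, and lines $\delta\alpha$, $\delta'\beta$, $2\alpha$, $2\beta$, $3\alpha$, $3\beta$.\\
$\emptyset$: $(44,88,55)$; $2\{\delta\}$: $(4,13,10)$; $2\{\alpha\}$: $(3,11,13)$; $\{1\}$: $(0,16,16)$; $2\{2\}$: $(0,14,21)$;
$2\{1,2\}$: $(0,0,5)$; $\{2,3\}$, $\{\alpha,\beta\}$: $(0,0,3)$ each; $4\{2,\delta\}$: $(0,1,3)$; $2\{1,\alpha\}$, $2\{\delta,\beta\}$: $(0,1,2)$ each.

\item[3r:] Triangle $\alpha_1\alpha_2\alpha_3$, and lines $i\alpha_i$ and $i\beta$ for $i=1,2,3$.\\
$\emptyset$: $(49,84,48)$; $\{\beta\}$: $(3,12,16)$; $3\{\alpha_1\}$: $(5,12,9)$; $3\{1\}$: $(0,14,16)$;
$3\{1,2\}$: $(0,0,3)$; $6\{1,\alpha_2\}$: $(0,1,2)$; $3\{\alpha_1,\beta\}$: $(0,1,3)$.

\item[3t:] Lines $i\alpha_j$ for $i\neq j$, and $\alpha_j\beta$, with $i,j=1,2,3$.\\
$\emptyset$: $(50,90,54)$; $\{\beta\}$: $(6,12,8)$; $3\{\alpha_1\}$: $(4,13,12)$; $3\{1\}$: $(0,15,20)$;
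$3\{1,2\}$: $(0,0,4)$; $3\{1,\alpha_1\}$: $(0,1,4)$; $3\{1,\beta\}$, $3\{\alpha_1,\alpha_2\}$: $(0,1,2)$ each.

\item[3u:] Lines $\alpha\beta$, $\beta\beta'$, $\beta'\alpha'$, $1\beta$, $1\alpha'$, $2\beta'$, $2\alpha$, $3\alpha$, $3\alpha'$.\\
$\emptyset$: $(51,92,55)$; $2\{\alpha\}$: $(4,13,13)$; $2\{\beta\}$: $(5,13,10)$; $2\{1\}$: $(0,16,19)$; $\{3\}$: $(0,15,21)$;
$\{1,2\}$: $(0,0,5)$; $2\{1,3\}$: $(0,0,4)$; $2\{1,\alpha\}$, $2\{3,\beta\}$, $\{\alpha,\alpha'\}$: $(0,1,3)$ each; $2\{1,\beta'\}$, $2\{\beta,\alpha'\}$: $(0,1,2)$ each.
\end{itemize}
These lists also determine $R$: each contribution to $c$ is multiplied by $y^{|U|-1}$ and by the number of external vertices in $U$.

To obtain $p_i$, we sum over the self-avoiding paths through $i$ that join the other two external vertices. Each path is weighted by the ways of attaching the remaining vertices to it or placing them in $U$. This weight is $1$ if no vertex remains, $3+y$ for one vertex, $8+4y$ for two vertices joined by one line, and $5+2y$ for a bubble. The results are
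\begin{center}
\begin{tabular}{ll}
2d: & $p_i=2$;\\
3g: & $p_1=(8+4y)+2(3+y)+1$, \quad $p_2=p_3=(3+y)+1$;\\
3p: & $p_1=4$, \quad $p_2=p_3=(5+2y)+2$;\\
3q: & $p_1=2$, \quad $p_2=p_3=2(3+y)+2$;\\
3r: & $p_i=2(3+y)+2$;\\
3t: & $p_i=(8+4y)+2$;\\
3u: & $p_1=p_2=2(3+y)+1$, \quad $p_3=(8+4y)+3$.
\end{tabular}
\end{center}

\section{Checks}
\label{app:checks}

\emph{2-loop order.} With $x=2v$ and $x^2y=-(w+3v^2)$, the 2-loop parts of Eqs.~(\ref{three}) give
\begin{equation}
\gamma^{(2)}=\frac{191v^2-13w}{108}\,,\qquad
\beta_w^{(2)}=\frac{887}{6}v^4-\frac{1391}{6}v^2w+\frac{85}{9}w^2\,,\qquad
\kappa_1^{(2)}=\frac{194v^2-966w}{108}\,.
\end{equation}
The first two expressions are those of Appendix~C of Ref.~\cite{JS11}, restricted to the BRS plane. The third equals the combination $\kappa_{2,1}/2v+\kappa_{2,2}$ that follows from that appendix and the Ward identities given there.

\emph{Closing the graphs.} Joining the three legs of $G$ at a new vertex produces a vacuum graph $\hat G$. We sum $y^{|U|}$ over the sets $U$ of non-adjacent vertices and the spanning trees of $\hat G-U$. Sorting the terms by the state of the new vertex gives $(3+y)a+2B+c$. Different vertex graphs with the same closure must therefore agree in this combination. Table~\ref{tab:vertex} indeed gives
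\begin{center}
\begin{tabular}{ll}
$336+344y+62y^2$ & for each of 3e, 3f, 3g,\\
$255+250y+44y^2$ & for each of 3h, 3k, 3l,\\
$363+374y+66y^2$ & for each of 3q, 3r, 3s.
\end{tabular}
\end{center}
The coincidences in the last column of Table~\ref{tab:self} have the same origin.

\emph{Assignment of the 3-loop coefficients.} For a single scalar field all weights are powers of the coupling. The tables then give $\sum C_G+3\sum C_H=-33085/20736-5\zeta_3/8$, the known 3-loop coefficient of the $\beta$-function~\cite{AKM}.

A finer test is the cubic $O(N)$ model of Ref.~\cite{FGKT} at $N=0$, whose two couplings we call $f_1$ and $f_2$. Let $n_\ell$ be the number of self-avoiding paths of $\ell$ lines between unordered pairs of external vertices of a graph. The coefficient of $f_1^{\ell+1}f_2^{6-\ell}$ in the $\beta$-function of $f_1$ is $\frac13\sum C_Gn_\ell+2\sum C_Hn_{\ell-1}$. For 3e, \dots, 3u in alphabetical order, the path numbers are
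\begin{align*}
n_1&=1,1,0,0,1,2,1,1,2,2,1,0,0,0,1,0,0\,,\\
n_2&=0,1,2,2,1,1,1,2,1,1,0,4,2,3,0,3,2\,,\\
n_3&=3,2,3,5,2,0,3,2,1,0,4,0,4,3,4,0,5\,.
\end{align*}
For the self-energies, the nonzero values are $n_1=1$ for 3H, 3K, 3L, and $n_2=1,2,1$ for 3D, 3F, 3G. For $\ell=1,2,3$ we obtain
\begin{equation}
\frac{-33612+31104\zeta_3}{62208}\,,\qquad
\frac{-9960-62208\zeta_3}{62208}\,,\qquad
\frac{-97776-124416\zeta_3}{62208}\,,
\end{equation}
in agreement with Eq.~(2.11) of Ref.~\cite{FGKT}.

\end{document}
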